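\documentclass{amsart}
\usepackage{amssymb,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{Graph 4-braid groups without Massey products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ko, La and Park that the 4-braid group of a graph is a right-angled Artin group exactly when the graph contains none of four specific graphs. Sufficiency comes down to van Kampen's theorem and one small presentation. Necessity, including the case of the theta graph, is read off from the mod 2 cohomology ring.
\end{abstract}

\maketitle

\section{Introduction}

Our graphs are finite, connected and one-dimensional, and they may have loops and multiple edges. We write $UC_n\Gamma$ for the space of $n$-element subsets of a graph $\Gamma$. Its fundamental group $B_n\Gamma$ is the \emph{$n$-braid group} of $\Gamma$. A vertex of degree $\ge3$ is \emph{essential}, and $\Gamma$ \emph{contains} $\Gamma'$ if $\Gamma'$ is homeomorphic to a subspace of $\Gamma$. A \emph{right-angled Artin presentation} is a finite presentation in which every relator is the commutator of two generators, and a group with such a presentation is a \emph{right-angled Artin group}.

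Connolly and Doig \cite{CD} proved that $B_nT$ is a right-angled Artin group when all essential vertices of the tree $T$ lie on one arc. Farley and Sabalka \cite{FS} proved the converse for $n\ge4$, and Kim, Ko and Park \cite{KKP} treated all graphs for $n\ge5$. The case $n=4$ was settled by Ko, La and Park \cite{KLP} in terms of the \emph{4-nuclei} of Figure~\ref{fig:nuclei}:
\begin{itemize}
\item $N_1$ consists of two vertices joined by three edges;
\item $N_2$ consists of two circles with one common point and a pendant edge attached at another point;
\item $N_3$ is a circle with pendant edges attached at three distinct points;
\item $N_4$ is a tripod with two pendant edges attached at each of its three ends.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.55,thick]
\draw (0,0) circle (1); \draw (-1,0)--(1,0); \node at (0,-1.8) {$N_1$};
\begin{scope}[xshift=4.6cm]
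\draw (0,0) circle (.8); \draw (1.4,0) circle (.6); \draw (-.8,0)--(-1.7,0);
\node at (.2,-1.8) {$N_2$};
\end{scope}
\begin{scope}[xshift=9.8cm]
\draw (0,0) circle (.7);
\foreach \a in {90,210,330} {\draw (\a:.7)--(\a:1.4);}
\node at (0,-1.8) {$N_3$};
\end{scope}
\begin{scope}[xshift=14.2cm]
\foreach \a in {0,120,240} {\draw[rotate=\a] (0,0)--(0,.75) (-.5,1.3)--(0,.75)--(.5,1.3);}
\node at (0,-1.8) {$N_4$};
\end{scope}
\end{tikzpicture}
\caption{The 4-nuclei}
\label{fig:nuclei}
\end{figure}

The purpose of this article is to give a short proof of both halves of their classification.

\begin{thm}\label{thm:if}
The 4-braid group of a graph that contains no 4-nucleus is a right-angled Artin group.
\end{thm}

\begin{thm}\label{thm:onlyif}
The 4-braid group of a graph that contains a 4-nucleus is not a right-angled Artin group.
\end{thm}

The proof in \cite{KLP} first uses discrete Morse theory to present the braid groups of all graphs not containing $N_1$. It then obtains Theorem~\ref{thm:if} by a long sequence of Tietze transformations and Theorem~\ref{thm:onlyif} by triple Massey products. The case of $N_1$ is quoted from \cite{KKP}, where planar and non-planar graphs are treated separately. We need none of these steps. Beyond textbook algebraic topology we quote only two results: \'Swi\k{a}tkowski's cubical model of $UC_n\Gamma$ and the asphericity of the Salvetti complex.

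For Theorem~\ref{thm:if} we cut the graph into the building blocks of \cite{KLP} and glue by the method of Connolly and Doig \cite{CD}. The method requires generators for each block that are compatible with adding particles at both of its ends. We obtain them from Lemma~\ref{lem:local}, which disposes of all pendant edges and loops at a vertex at once, and from one explicit computation, Lemma~\ref{lem:candy}. The latter extends the computation for a circle with two pendant edges in \cite{KKP}.

For Theorem~\ref{thm:onlyif} we use cup products, as was done in \cite{FS,KKP}. Recently An \cite[Theorem 1.1]{An} proved that the cohomology ring of $B_4\Gamma$ is generated in degree one if and only if $\Gamma$ contains neither $N_1$ nor $N_2$. This already excludes these two nuclei. Our brief proofs for them follow the same strategy as his, which is to detect a torus, or a difference of two tori, that is invisible to cup products. Generation in degree one cannot exclude $N_3$ or $N_4$. We exclude both by one argument, a version of the flag condition that Farley and Sabalka \cite{FS} used for trees.

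In \S2 we record two homological properties of right-angled Artin groups. In \S3 we describe the cubical model, simplify it at each vertex, and find the shape of a graph without 4-nuclei. Theorem~\ref{thm:if} is proved in \S4 and Theorem~\ref{thm:onlyif} in \S5.

\section{Cup products and tori}\label{s:two}

All homology and cohomology groups have coefficients in $\mathbb Z/2$. A \emph{torus} in a space $X$ is a map $S^1\times S^1\to X$. Its \emph{sides} are the classes in $H_1(X)$ of the two circle factors, and its \emph{class} is the image in $H_2(X)$ of the fundamental class.

\begin{lem}\label{lem:raag}
Let $X$ be an aspherical complex whose fundamental group is a right-angled Artin group.
\begin{enumerate}
\item Two tori with the same sides have the same class. A torus whose two sides are equal has class zero.
\item Suppose that any two of $x_1,x_2,x_3\in H_1(X)$ are the sides of a torus, and that $\xi_1,\xi_2,\xi_3\in H^1(X)$ satisfy $\xi_i(x_j)=\delta_{ij}$. Then $\xi_1\cup\xi_2\cup\xi_3\ne0$.
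\end{enumerate}
\end{lem}

\begin{proof}
Let $T$ be a product of circles, one for each generator of a right-angled Artin presentation. The Salvetti complex is the union of the coordinate subtori of $T$ spanned by sets of pairwise commuting generators. It is aspherical \cite{ChD}, so we may take it to be $X$. The cellular differentials of $X$ and $T$ vanish. Hence $H_*(X)$ is the subspace of $H_*(T)=\bigwedge H_1(X)$ spanned by the products of pairwise commuting generators. A torus with sides $x,y$ has class $x\wedge y$, which proves (1).

In (2), let $s,t$ be generators that do not commute. The coefficient of $s\wedge t$ vanishes in each $x_i\wedge x_j$, because these products lie in $H_2(X)$. By expansion of a $3\times3$ determinant along a row, the coefficient of $s\wedge t\wedge u$ in $x_1\wedge x_2\wedge x_3$ vanishes for every generator $u$. Thus $x_1\wedge x_2\wedge x_3$ lies in $H_3(X)$. The value of $\xi_1\cup\xi_2\cup\xi_3$ on it is $\det(\xi_i(x_j))=1$.
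\end{proof}

\section{Cube complexes and building blocks}\label{s:three}

A graph without essential vertices is an arc or a circle. It contains no 4-nucleus, and its 4-braid group is trivial or infinite cyclic. From now on we assume that $\Gamma$ has an essential vertex, and we erase all vertices of degree 2. Edges of $\Gamma$ are regarded as open.

\subsection{The \'Swi\k{a}tkowski complex}\label{ss:cube}

A \emph{half-edge} $h$ is one of the two ends of an edge. We denote its edge by $\bar h$ and its vertex by $v(h)$. A \emph{cube} is a formal commutative product $\mu s_1\cdots s_k$, where $\mu$ is a monomial in the edges of $\Gamma$ and the $s_i$ belong to distinct essential vertices, each $s_i$ being either the vertex itself or a half-edge at it. The \emph{weight} of a cube is its number of factors, counted with multiplicity, and its dimension is its number of half-edges. Its faces are obtained by replacing a half-edge $h$ with $v(h)$ or with $\bar h$. The cubes of weight $n$ form a cube complex $X_n(\Gamma)$, and we put $X(\Gamma)=\bigsqcup_{n\ge0}X_n(\Gamma)$. We use the algebraic notation of \cite{ADK1,ADK2}.

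\begin{pro}[\'Swi\k{a}tkowski \cite{Sw}]\label{pro:sw}
The complex $X_n(\Gamma)$ is non-positively curved, hence aspherical, and it embeds in $UC_n\Gamma$ as a deformation retract.
\end{pro}

Under the embedding each factor is a particle. An edge or a vertex stands for a particle located there, and a half-edge $h$ stands for a particle moving from $v(h)$ into $\bar h$.

\subsection{Reduction at a vertex}\label{ss:local}

Multiplication by an edge is a cellular embedding of $X(\Gamma)$ in itself. For an essential vertex $v$, let $K_v$ be the one-dimensional subcomplex whose cubes involve only $v$, the half-edges at $v$ and the edges at $v$. Multiplication of cubes gives
\begin{equation}\label{eq:product}
X(\Gamma)=\Big(\prod_v K_v\Big)\Big/\sim,
\end{equation}
where $(ex,y)\sim(x,ey)$ in the coordinates $K_v\times K_w$ whenever $e$ is an edge joining distinct essential vertices $v$ and $w$.

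Let $M$ be the monoid of monomials in some of the edges at $v$. An \emph{$M$-equivalence} is a homotopy equivalence which, together with a homotopy inverse and the two homotopies, preserves weight and commutes with $M$. If $M$ includes every edge joining $v$ to another essential vertex, then such maps and homotopies descend to the quotient \eqref{eq:product}. In that case we may replace $K_v$ by any $M$-equivalent complex without changing the fundamental group in any weight.

We call an action of $M$ \emph{free} if there is a set of \emph{basic} cells such that every cell is, in a unique way, an $M$-multiple of a basic cell. The action on $K_v$ is free, and the basic cells are those without a factor in $M$. For a free action we may \emph{slide} an end of a basic 1-cell along a path that avoids its multiples, provided that we slide all its multiples accordingly. The usual proof that this gives a homotopy equivalence \cite[Proposition 0.18]{Ha}, carried out on the basic cell and extended to its multiples, gives an $M$-equivalence.

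\begin{lem}\label{lem:local}
Let $x_0,\ldots,x_d$ be distinct edges at $v$ and let $M$ be the monoid they generate. Then $K_v$ is $M$-equivalent to a one-dimensional complex with a free action of $M$, whose set of 0-cells is $M$ and whose basic 1-cells are
\begin{enumerate}
\item a 1-cell of weight one joining $x_0$ to $x_i$, for each $1\le i\le d$;
\item closed 1-cells $\nu$, finitely many of each weight $|\nu|$, attached at $x_0^{|\nu|}$.
\end{enumerate}
If $\Gamma$ has no loop at $v$, then $|\nu|\ge2$ for all $\nu$.
\end{lem}

\begin{proof}
Choose a half-edge $h_i$ of $x_i$ at $v$. A basic 0-cell has the form $uv$ or $u$, where $u$ is a monomial in the remaining edges at $v$. To $uv$ assign the 1-cell $uh_0$, which leads to $ux_0$. For $u\ne1$, choose a half-edge $h$ at $v$ such that $\bar h$ divides $u$, and assign to $u$ the 1-cell $(u/\bar h)h$, which leads to $(u/\bar h)v$. Extend the assignment to $M$-multiples. Every two steps along assigned cells lower the degree of $u$, so these cells form a forest that deformation retracts equivariantly onto $M$.

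Slide the ends of all other 1-cells along the forest into $M$, and retract the forest. Now $h_i$ joins $x_0$ to $x_i$ for $i\ge1$. The multiples of $h_1,\ldots,h_d$ connect any two elements of $M$ of the same weight. So both ends of each remaining basic 1-cell can be slid to a power of $x_0$. If there is no loop at $v$, then the part of $K_v$ of weight one is a tree, so no $\nu$ has weight one.
\end{proof}

\subsection{Graphs without 4-nuclei}\label{ss:blocks}

The following description comes from \cite[\S3.3]{KLP}.

\begin{lem}\label{lem:shape}
If $\Gamma$ contains no 4-nucleus, then its essential vertices can be arranged in a row so that consecutive ones are joined by a single or a double edge and no other two are adjacent. An end of a double edge lies on no loop and on no other double edge.
\end{lem}

\begin{proof}
Short initial segments of edges can serve as the pendant edges of a nucleus. Hence a cycle through three essential vertices gives $N_3$, and so the adjacency relation on the essential vertices defines a tree. A vertex with three neighbors in this tree gives $N_4$, so the tree is a path. A triple edge is $N_1$. A double edge with a loop or another double edge at one of its ends gives $N_2$.
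\end{proof}

As in \cite{KLP}, we call a double edge together with its two ends a \emph{candy}, and any other essential vertex a \emph{star-bouquet}. These \emph{blocks} form a row in which neighbors are joined by single edges.

For each block, let $\lambda$ be the edge to the preceding block and $\rho$ the edge to the following one. Where no such block exists we choose the missing edge as follows. In a star-bouquet we take any edge at the vertex subject to $\lambda\ne\rho$, which is possible because an essential vertex meets at least two edges. In a candy we take a pendant edge at the vertex that ends the row. Thus in a candy $\lambda$ and $\rho$ are attached at different ends of the double edge.

\section{Presentations}\label{s:four}

\subsection{Concatenation}\label{ss:glue}

A \emph{strip} is a CW complex $X=\bigsqcup_{n\ge0}X_n$ with the following additional data. The monomials in two letters $\lambda,\rho$ act freely, each letter by cellular embeddings $X_n\to X_{n+1}$. There is a subcomplex $I=\bigsqcup I_n$ consisting of the multiples of some of the basic cells. We require that $X_0$ be a point, that $X_n$ be connected, and that $I_n$ be non-empty, connected and simply connected.

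Put $G_n=\pi_1(X_n/I_n)\cong\pi_1(X_n)$. The two letters induce homomorphisms $\lambda,\rho:G_n\to G_{n+1}$. We call the strip \emph{adapted} if $G_4$ has a right-angled Artin presentation in which each of the subgroups
$$\lambda^iG_{4-i},\qquad \rho^iG_{4-i}\qquad(i=1,2,3)$$
is generated by a subset of the generators.

The \emph{concatenation} of strips $X'$ and $X''$ is the quotient $X$ of $X'\times X''$ by $(\rho x',x'')\sim(x',\lambda x'')$. Here $\lambda$ acts on $X$ through the first factor, $\rho$ acts through the second, and $I$ is the image of $I'\times I''$. The next lemma is the argument of \cite[\S\S3--4]{CD} in this setting.

\begin{lem}\label{lem:glue}
The concatenation $X$ is a strip. If $X'$ and $X''$ are adapted, then so is $X$.
\end{lem}

\begin{proof}
Write $e$ for the letter acting as $\rho$ on $X'$ and as $\lambda$ on $X''$. A cell of $X$ is uniquely of the form $c'e^jc''$, where $c'$ and $c''$ are not multiples of $e$. In particular the action on $X$ is free. The complex $X_n$ is the union of the subcomplexes $Z_k=X'_k\times X''_{n-k}$, and its cell $c'e^jc''$ lies in $Z_k$ exactly when $|c'|\le k\le|c'|+j$, where $|c'|$ is the weight of $c'$. Therefore $Z_k$ meets $Z_0\cup\cdots\cup Z_{k-1}$ in a copy of $X'_{k-1}\times X''_{n-k}$, embedded in $Z_{k-1}$ by $1\times\lambda$ and in $Z_k$ by $\rho\times1$. The same description applies to $I_n$, which is thus simply connected by van Kampen's theorem. So $X$ is a strip.

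By van Kampen's theorem again, $G_n$ is generated by the groups $G'_k\times G''_{n-k}$ subject to the relations $(g',\lambda g'')=(\rho g',g'')$. These identify $(g',g'')\in G'_k\times G''_{n-k}$ with the product of $\rho^{n-k}g'\in G'_n$ and $\lambda^kg''\in G''_n$. Consequently $G_n$ is the quotient of $G'_n*G''_n$ by the relations
$$[\rho^{n-k}G'_k,\ \lambda^kG''_{n-k}]=1\qquad(0<k<n).$$
If $X'$ and $X''$ are adapted, then for $n=4$ it suffices to impose these relations on generators, and we get a right-angled Artin presentation of $G_4$.

The map $\lambda:G_n\to G_{n+1}$ sends $g'\in G'_n$ to $\lambda g'$, and it sends $g''\in G''_n$ to $(1,g'')\in G'_1\times G''_n$, which equals $\lambda g''$. So $\lambda^iG_{4-i}$ is generated by the images of $\lambda^iG'_{4-i}$ and $\lambda^iG''_{4-i}$, and hence by a subset of the generators. The same holds for $\rho$ by symmetry.
\end{proof}

\subsection{The strips of the blocks}\label{ss:strips}

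At a star-bouquet $v$, apply Lemma~\ref{lem:local} to the two edges $\lambda,\rho$. Let $I$ consist of the 0-cells and the multiples of the 1-cell joining $\lambda$ to $\rho$. Each $I_n$ is an arc, so we have a strip.

\begin{lem}\label{lem:star}
The strip of a star-bouquet is adapted.
\end{lem}

\begin{proof}
The group $G_n$ is free on the cells $\lambda^a\rho^b\nu$ of weight $n$. The subgroup $\lambda^iG_{4-i}$ is generated by those of weight 4 with $a\ge i$, and $\rho^iG_{4-i}$ by those with $b\ge i$.
\end{proof}

Now consider a candy with parallel edges $e,f$ and vertices $A,B$, where $\lambda$ is at $A$ and $\rho$ is at $B$. Apply Lemma~\ref{lem:local} with $x_0=e$ to the edges $e,f,\lambda$ at $A$ and to the edges $e,f,\rho$ at $B$. Name and orient the basic 1-cells of weight one as follows:
$$\text{at }A:\quad \alpha:\lambda\to e,\quad\gamma:f\to e;\qquad\qquad
\text{at }B:\quad \beta:e\to\rho,\quad\delta:e\to f.$$
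We write $\nu$ for any of the closed basic 1-cells at $A$, and $\kappa$ for any of those at $B$. They are attached at powers of $e$ and have weight at least two.

Let $X$ be the product of these two complexes, with the identifications of \eqref{eq:product} for $e$ and $f$. Its cells are $\mu$, $\mu\sigma$, $\mu\tau$ and $\mu\sigma\tau$, where
$$\mu=\lambda^ae^if^j\rho^b,\qquad\sigma\in\{\alpha,\gamma,\nu\},\qquad\tau\in\{\beta,\delta,\kappa\}.$$
Let $I$ consist of the cells involving only $\lambda,e,\rho,\alpha,\beta$. It is the concatenation of two strips made of arcs, so each $I_n$ is simply connected by Lemma~\ref{lem:glue}. The multiples of $\gamma$ form a forest that joins each 0-cell to exactly one 0-cell of $I$. In particular $X$ is a strip.

\begin{lem}\label{lem:candy}
The strip of a candy is adapted.
\end{lem}

\begin{proof}
The group $G_n$ is generated by the 1-cells of weight $n$, where the 1-cells of $I$ and the multiples of $\gamma$ are set equal to 1. If $\sigma$ runs from $s$ to $s'$ and $\tau$ from $r$ to $r'$, then the square $\mu\sigma\tau$ gives the relation
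$$(\mu r\sigma)(\mu s'\tau)=(\mu s\tau)(\mu r'\sigma).$$
Throughout, $a,j,b$ denote the exponents of $\lambda,f,\rho$ in $\mu$.

The squares with $\sigma=\gamma$ say that $\mu e\tau=\mu f\tau$. Hence all multiples of $\beta$ are trivial, and the generators $\mu\delta=t_{ab}$ and $\mu\kappa=\kappa_{ab}$ depend only on $a$ and $b$. The other squares with $\tau=\beta$ then say that $\mu e\sigma=\mu\rho\sigma$. Hence $\mu\alpha=\alpha_{aj}$ and $\mu\nu=\nu_{aj}$ depend only on $a$ and $j$, and $\alpha_{a0}=1$. The remaining squares give
\begin{align}
\alpha_{aj}\,t_{ab}&=t_{a+1,b}\,\alpha_{a,j+1}&&(a+b+j\le n-2),\label{eq:r1}\\
\nu_{aj}\,t_{ab}&=t_{ab}\,\nu_{a,j+1}&&(a+b+j\le n-1-|\nu|),\label{eq:r2}\\
\alpha_{aj}\,\kappa_{ab}&=\kappa_{a+1,b}\,\alpha_{aj}&&(a+b+j\le n-1-|\kappa|),\label{eq:r3}\\
\nu_{aj}\,\kappa_{ab}&=\kappa_{ab}\,\nu_{aj}&&(a+b+j\le n-|\nu|-|\kappa|).\label{eq:r4}
\end{align}
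By induction on $j$, the relations \eqref{eq:r1} are equivalent to $\alpha_{aj}=t_{a+1,b}^{-j}t_{ab}^{\,j}$ for $j\ge1$ and $a+b+j\le n-1$. We use the case $b=0$ to eliminate the $\alpha_{aj}$. We also use \eqref{eq:r2} with $b=0$ to eliminate the $\nu_{aj}$ with $j\ge1$, and \eqref{eq:r3} with $j=0$ to replace $\kappa_{ab}$ by $\kappa_{0b}$. This leaves the generators
$$t_{ab}\ \ (a+b\le n-1),\qquad\nu_{a0}\ \ (a\le n-|\nu|),\qquad\kappa_{0b}\ \ (b\le n-|\kappa|).$$
The map $\lambda$ raises the index $a$ by one and sends $\kappa_{0b}$ to $\kappa_{0b}$. The map $\rho$ raises the index $b$ by one and sends $\nu_{a0}$ to $\nu_{a0}$.

Let $n=4$. What is left of \eqref{eq:r1} is
\begin{gather}
t_{10}^{-1}t_{00}=t_{11}^{-1}t_{01}=t_{12}^{-1}t_{02},\qquad t_{20}^{-1}t_{10}=t_{21}^{-1}t_{11},\label{eq:t1}\\
t_{10}^{-2}t_{00}^2=t_{11}^{-2}t_{01}^2.\label{eq:t2}
\end{gather}
Replace the generators $t_{10}$ and $t_{01}$ by $p=t_{10}t_{11}^{-1}$ and $q=t_{11}^{-1}t_{01}=\alpha_{01}$. The three relations \eqref{eq:t1} eliminate $t_{00},t_{02},t_{20}$, and we have
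$$t_{10}=pt_{11},\quad t_{01}=t_{11}q,\quad t_{00}=pt_{11}q,\quad t_{02}=t_{12}q,\quad t_{20}=pt_{21}.$$
Relation \eqref{eq:t2} reads $t_{10}^{-1}qt_{00}=t_{11}^{-1}qt_{01}$, and so becomes $[p,q]=1$.

Since $|\nu|,|\kappa|\ge2$, the unused relations among \eqref{eq:r2}--\eqref{eq:r4} involve only those $\nu$ and $\kappa$ that have weight two. They are the cases $(a,b,j)=(0,1,0)$ of \eqref{eq:r2}, $(0,0,1)$ of \eqref{eq:r3} and $(0,0,0)$ of \eqref{eq:r4}. As $t_{00}t_{01}^{-1}=p$, they become
$$[\nu_{00},p]=1,\qquad[q,\kappa_{00}]=1,\qquad[\nu_{00},\kappa_{00}]=1.$$
We have reached a right-angled Artin presentation with generators $t_{30}$, $t_{21}$, $t_{12}$, $t_{03}$, $t_{11}$, $p$, $q$, the $\nu_{a0}$ and the $\kappa_{0b}$.

Finally, $\lambda^iG_{4-i}$ is generated by the $t_{ab}$ with $a\ge i$ and some of the $\nu_{a0}$ and $\kappa_{0b}$. Likewise $\rho^iG_{4-i}$ is generated by the $t_{ab}$ with $b\ge i$ and some of the $\nu_{a0}$ and $\kappa_{0b}$. By the formulas above, these sets of $t_{ab}$ generate the same subgroups as the following sets.
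$$\begin{array}{c|l|l}
i&a\ge i&b\ge i\\ \hline
3&t_{30}&t_{03}\\
2&t_{30},\ t_{21},\ p&t_{03},\ t_{12},\ q\\
1&t_{30},\ t_{21},\ t_{12},\ t_{11},\ p&t_{03},\ t_{12},\ t_{21},\ t_{11},\ q
\end{array}$$
So the strip is adapted.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:if}}

Let $\Gamma$ contain no 4-nucleus. By Lemma~\ref{lem:shape}, the monoid used at each essential vertex in \S\ref{ss:strips} includes all edges joining it to other essential vertices. So \eqref{eq:product} shows that $X(\Gamma)$ is homotopy equivalent, in each weight, to the concatenation of the strips of the blocks. This concatenation is adapted by Lemmas~\ref{lem:glue}, \ref{lem:star} and~\ref{lem:candy}. In particular $B_4\Gamma$ is a right-angled Artin group.\qed

\section{Proof of Theorem~\ref{thm:onlyif}}\label{s:five}

We show that $X_4(\Gamma)\simeq UC_4\Gamma$ violates Lemma~\ref{lem:raag} whenever $\Gamma$ contains a 4-nucleus. The cycles and cocycles that we use are standard; see \cite[\S5]{ADK1}, \cite[Lemma 3.15]{ADK2} and \cite[\S2.5]{An}.

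A closed path of 1-cells in $X(\Gamma)$ is \emph{supported} on a set $W$ of essential vertices if each factor of its cells is an edge, a vertex in $W$, or a half-edge at a vertex in $W$. We also regard such a path as a 1-cycle. If $z$ and $z'$ have disjoint supports, then their product $zz'$ is a torus. Its sides are $\mu'z$ and $\mu z'$ for any 0-cells $\mu$ of $z$ and $\mu'$ of $z'$.

Three distinct half-edges $a_1,a_2,a_3$ at a vertex $A$ define the \emph{star cycle}
$$Y_A=\sum_{i\ne j}\bar a_i\,a_j.$$
It is a closed path of length six and weight two, supported on $\{A\}$. It runs from $\bar a_1\bar a_2$ through $\bar a_1\bar a_3$ and $\bar a_2\bar a_3$ back to $\bar a_1\bar a_2$, and it exchanges the two particles.

\begin{lem}\label{lem:chains}
Let $W$ be a set of essential vertices.
\begin{enumerate}
\item If $z$ is supported on $W$ and the edges $e,e'$ lie in one component of $\Gamma-W$, then $ez$ and $e'z$ are homologous.
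\item Let $h_1,\ldots,h_k$ be half-edges, one at each vertex of $W$, and let $P_1,\ldots,P_k$ be components of $\Gamma-W$. Let $\omega(h_1,\ldots,h_k;P_1,\ldots,P_k)$ be the $k$-cochain equal to $1$ on the $k$-cubes $c\,h_1\cdots h_k$ for which $c$ has a factor in each $P_i$, and to $0$ on all other $k$-cubes. Then this cochain is a cocycle.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $e$ and $e'$ have half-edges $h$ and $h'$ at a common essential vertex outside $W$. Then $\partial((h+h')z)=ez+e'z$.

(2) Only a $(k+1)$-cube of the form $c\,h_1\cdots h_kh$ has faces containing all the $h_i$. There are two such faces, in which $h$ is replaced by $v(h)$ and by $\bar h$. These lie in the same component of $\Gamma-W$, so the cochain takes the same value on the two faces.
\end{proof}

The next three lemmas together give Theorem~\ref{thm:onlyif}. The first uses the permutation bundle, whose order was studied for graphs in \cite{CH}.

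\begin{lem}\label{lem:N1}
If $\Gamma$ contains $N_1$, then $B_4\Gamma$ is not a right-angled Artin group.
\end{lem}

\begin{proof}
Let $N_1$ have vertices $A,B$ and edges $e_1,e_2,e_3$, and let $a_i$ and $b_i$ be the half-edges of $e_i$ at $A$ and $B$. The torus $Y_AY_B$ in $X_4(N_1)$ has sides $e_1e_2Y_A$ and $e_1e_2Y_B$. They are equal in homology, since
$$\partial\sum_{i\ne j}a_ib_j=Y_A+Y_B.$$
Map this torus to $UC_4\Gamma$ by $X_4(N_1)\subset UC_4N_1\subset UC_4\Gamma$. By Lemma~\ref{lem:raag}(1) it suffices to show that its class there is not zero.

Consider the real vector bundle over $UC_4\Gamma$ whose fiber at a configuration has the four particles as a basis. Starting at $e_1^2e_2^2$, one circle of the torus exchanges the two particles nearest to $A$ on $e_1$ and $e_2$, and the other circle exchanges the remaining two. So the bundle pulls back to $\mathbb R^2\oplus L_1\oplus L_2$, where $L_i$ comes from the M\"obius bundle on the $i$-th circle. The second Stiefel--Whitney class of the pullback is $w_1(L_1)\cup w_1(L_2)\ne0$. Hence the class of the torus is not zero.
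\end{proof}

From now on $\Gamma$ does not contain $N_1$. Then \emph{no three half-edges at a vertex $A$ lie in the same component of $\Gamma-A$}, since a minimal tree joining them in that component would form a copy of $N_1$ together with $A$.

\begin{lem}\label{lem:N2}
If $\Gamma$ contains $N_2$ but not $N_1$, then $B_4\Gamma$ is not a right-angled Artin group.
\end{lem}

\begin{proof}
There are cycles $O$ and $O'$ meeting in a single vertex $B$, and an essential vertex $A\ne B$ on $O$. Let $a_1,a_3$ be the half-edges of $O$ at $A$, and let $a_2$ be a third half-edge at $A$. The component $P$ of $\Gamma-A$ containing $\bar a_2$ is disjoint from $O$, so it is also a component of $\Gamma-\{A,B\}$. Let $e,f$ be the edges of $O$ at $B$, and let $Q$ be the component of $\Gamma-\{A,B\}$ containing $e$. It does not contain $f$, since a minimal path joining the two arcs of $O-\{A,B\}$ would form a copy of $N_1$ together with $O$.

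Let $z$ be the closed path of weight one that goes once around $O'$, and let $b$ be a half-edge of $O'$ at $B$. Consider the tori $Y_A(ez)$ and $Y_A(fz)$. The edges $e$ and $f$ are connected in $\Gamma-A$ through $B$, and in $\Gamma-O'$ along $O-B$. By Lemma~\ref{lem:chains}(1), the two tori have the same sides.

The squares of the first torus that contain $a_1b$ are $\bar a_2e\,a_1b$ and $\bar a_3e\,a_1b$. Those of the second are $\bar a_2f\,a_1b$ and $\bar a_3f\,a_1b$. The cocycle $\omega(a_1,b;P,Q)$ is $1$ on the first of these four squares and $0$ on the others. So the two tori have different classes, and Lemma~\ref{lem:raag}(1) applies.
\end{proof}

\begin{lem}\label{lem:N34}
If $\Gamma$ contains $N_3$ or $N_4$ but not $N_1$, then $B_4\Gamma$ is not a right-angled Artin group.
\end{lem}

\begin{proof}
Let $A_1,A_2,A_3$ be the three essential vertices of $N_3$, or the three outer essential vertices of $N_4$. For each $i$, the other two lie in a single component $Q_i$ of $\Gamma-A_i$. Since $A_i$ is essential, $\Gamma-A_i$ has another component $P_i$. For $j\ne i$ the connected set $P_j\cup\{A_j\}$ avoids $A_i$, so it lies in $Q_i$. Thus $P_1,P_2,P_3$ are pairwise disjoint.

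Form a star cycle $Y_i$ at $A_i$ from a half-edge in $P_i$, a half-edge in $Q_i$ and any third half-edge $h_i$. Let $\mu_i$ be a 0-cell of $Y_i$ that is a product of two edges. For $j\ne i$ both factors of $\mu_j$ lie in $Q_i$. By Lemma~\ref{lem:chains}(1), the class $x_i$ of $\mu_jY_i$ does not depend on $j\ne i$. So the torus $Y_iY_j$ has sides $x_i$ and $x_j$.

Put $\xi_i=\omega(h_i;P_i)$. Two cells of $\mu_jY_i$ contain $h_i$, and exactly one of them has another factor in $P_i$. No cell of $\mu_iY_j$ contains $h_i$. Hence $\xi_i(x_j)=\delta_{ij}$. By Lemma~\ref{lem:raag}(2) it remains to show that $\xi_1\cup\xi_2\cup\xi_3=0$.

Let $U_i$ be the subcomplex of $X_4(\Gamma)$ formed by the cubes on all of whose 1-cells $\xi_i$ vanishes. A cube outside $U_i$ has the factor $h_i$ and a further factor located in $P_i$, where we locate a half-edge at its vertex. No $h_j$ is located in any $P_i$. So a cube outside $U_1\cup U_2\cup U_3$ would have at least six factors, whereas it has four. Therefore the $U_i$ cover $X_4(\Gamma)$. Each $\xi_i$ comes from $H^1(X_4(\Gamma),U_i)$, so their product comes from $H^3(X_4(\Gamma),U_1\cup U_2\cup U_3)=0$.
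\end{proof}

\end{document}
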